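\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\K}{\mathcal K}
\newcommand{\tmax}{\otimes_{\max}}
\newcommand{\tmin}{\otimes_{\min}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S_\delta}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[$C^*$-algebras asymptotically equivalent to $S^2A\otimes\K$]{The stable $C^*$-algebras that are asymptotically equivalent to $S^2A\otimes\K$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L80; 19K35; 46L06}
\keywords{$C^*$-algebra, asymptotic morphism, E-theory, homotopy symmetry, maximal tensor product}
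\maketitle

\begin{abstract}
Shulman proved that $qA\otimes\K$ and $S^2A\otimes\K$ are asymptotically equivalent for every separable $C^*$-algebra $A$. We find all separable $C^*$-algebras $D$ that can take the place of $qA$ in this theorem. They are the algebras $E$-equivalent to $A$ such that $D\tmax C$ has no non-zero projections for any $C^*$-algebra $C$. It follows that $E(A,B)=[[A,B\otimes\K]]$ for all separable $B$ exactly when no $A\tmax C$ contains a non-zero projection. For nuclear $A$ this reduces to Gabe's criterion in terms of the primitive ideal space. We show that Gabe's criterion does not extend even to exact algebras.
\end{abstract}

\section*{Introduction}

Let $A$ and $D$ be separable $C^*$-algebras, let $S^2A=C_0(\mathbb R^2)\otimes A$, and let $\K$ be the algebra of compact operators. Two algebras are \emph{asymptotically equivalent} if they are isomorphic in the homotopy category of asymptotic morphisms of Connes and Higson \cite{CH}. They are $E$-equivalent if this holds after suspension and stabilization. Shulman \cite{Sh} showed that for Cuntz's algebra $qA$ \cite{Cu} the suspension is unnecessary: $qA\otimes\K$ is asymptotically equivalent to $S^2A\otimes\K$. Uuye \cite{Uu} proved a version for connective $E$-theory. Here we determine all algebras that share this property of $qA$. Our main result (Theorem \ref{main}) is the following.

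\smallskip
\emph{The algebras $D\otimes\K$ and $S^2A\otimes\K$ are asymptotically equivalent if and only if $D$ is $E$-equivalent to $A$ and $D\tmax C$ has no non-zero projections for every separable $C^*$-algebra $C$.}
\smallskip

The problem is tied to the unsuspension of $E$-theory. Dadarlat and Loring \cite{DL} proved that $E(A,B)=[[A,B\otimes\K]]$ for all separable $B$ if and only if $A$ is \emph{homotopy symmetric}, that is, $id_A$ has an additive inverse in $[[A,A\otimes\K]]$. This left the question of when such an inverse exists. Dadarlat and Pennig \cite{DP1,DP2} showed that a nuclear algebra is homotopy symmetric if and only if it is connective. Gabe \cite{Ga} showed that an exact algebra $A$ is connective if and only if $\Prim A$ has no non-empty compact open subsets. Together these results settle the nuclear case. In general, homotopy symmetric algebras are known to be MF \cite{Sh2}.

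We answer the question for all separable algebras (Corollary \ref{unsusp}). More generally, we describe the invertible elements of $[[A,B\otimes\K]]$ for arbitrary separable $A$ and $B$ (Theorem \ref{invertible}). As a consequence, several permanence properties from \cite{DP1,DP2}, including closure under extensions, hold without nuclearity (Corollary \ref{perm}).

The criteria for nuclear algebras do not survive in this generality. There is an exact connective algebra that is not homotopy symmetric and has the same primitive ideal space as a cone (Proposition \ref{example}). Connectivity turns out to be characterized by the same condition with $\tmin$ in place of $\tmax$ (Theorem \ref{connective}). We do not know whether homotopy symmetry always implies connectivity.

Several ingredients of the proof come from earlier work. The projection in Lemma \ref{Q} is a variant of the one in Voiculescu's proof of the homotopy invariance of quasidiagonality \cite{Vo}. Lemma \ref{discrete} spells out an argument of Thomsen \cite{Th} used in \cite{DP1}. Lemma \ref{dual} is a quantitative form of Kirchberg's separation argument for cones of completely positive maps, see \cite{KR}. The main new step, in Lemma \ref{amplify} and Proposition \ref{gap}, produces a projection in a maximal tensor product from the failure of invertibility.

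Section 1 collects the facts we quote and two lemmas on projections. In Section 2 we build an inverse of an asymptotic morphism from certain finite chains of approximate representations. In Section 3 we show that projections are the only obstruction to the existence of these chains, and we deduce the results stated above.

\section{Necessary information about asymptotic morphisms and projections}

We write $A^+$ for $A$ with a unit adjoined and $M(B)$ for the multiplier algebra of $B$. Ideals are closed and two-sided. An asymptotic morphism $\phi:A\to B$ is regarded as a $*$-homomorphism from $A$ to
$$B_{as}=C_b([0,\infty),B)/C_0([0,\infty),B).$$
The set $[[A,B\otimes\K]]$ of homotopy classes is an abelian monoid under direct sum. We quote three theorems.

\begin{itemize}
\item[(DL)] A separable $A$ is homotopy symmetric if and only if the suspension map $[[A,B\otimes\K]]\to E(A,B)$ is bijective for every separable $B$ (Dadarlat and Loring \cite{DL}).
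\item[(K)] If $\mathbb F$ is a free group and $N$ is a von Neumann algebra, then the representations of $C^*(\mathbb F)\tmax N$ that are normal on $N$ form a faithful family (Kirchberg \cite{Ki}; see also \cite{Pi}).
\item[(OZ)] Every separable stable $C^*$-algebra is generated by one element (Olsen and Zame \cite{OZ}).
\end{itemize}

We also use that $\tmax$ preserves short exact sequences and inductive limits. For each $C^*$-algebra $C$, an asymptotic morphism $\phi:A\to B$ induces a $*$-homomorphism
$$\phi^C:A\tmax C\to (B\tmax C)_{as}.$$
We say that $\phi$ \emph{kills projections} if $\phi^C(p)=0$ for all $C$ and all projections $p\in A\tmax C$. It is enough to consider separable $C$, because every such $p$ is the image of a projection in $A\tmax C_0$ for some separable $C_0\subset C$.

\begin{lemma}\label{easy}
An invertible element of $[[A,B\otimes\K]]$ kills projections.
\end{lemma}

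\begin{proof}
Let $\Phi$ be a homotopy from $0$ to $\phi\oplus\psi$. For large $t$, the projection $\Phi^C(p)$ is represented by projections $p_t\in C([0,1],(B\otimes\K)\tmax C)$ with $\|p_t(0)\|\to0$. Thus eventually $p_t(0)=0$, and then $p_t=0$. Hence $\phi^C(p)\oplus\psi^C(p)=0$.
\end{proof}

The next lemma uses the scaling elements of Blackadar and Cuntz \cite{BC}; compare \cite[Proposition 2.7]{PR}.

\begin{lemma}\label{proj}
Let $a$ be a positive element of a $C^*$-algebra $J$. Suppose that $a$ lies in the ideal generated by $(a-\eta)_+$ for some $\eta>0$. Then there is a projection $p\in J\otimes\cO_\infty$ such that $a\otimes1$ lies in the ideal generated by $p$.
\end{lemma}

\begin{proof}
Put $b=(a-\eta)_+$. Let $f:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\eta/2]$ and to $1$ on $[\eta,\infty)$. Then $f(a)$ belongs to the Pedersen ideal of the ideal generated by $b$, so $f(a)=\sum_{i=1}^k v_i^*bv_i$ for some $v_i\in J$. Let $t_1,t_2,\dots$ be the generating isometries of $\cO_\infty$ and set
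$$v=\sum_{i=1}^k b^{1/2}v_i\otimes t_i,\qquad h=v^*v=f(a)\otimes1 .$$
Since $hv=v$, the element $w=v+(1-h)^{1/2}$ is an isometry with $v^*w=h$. So $p=1-ww^*$ is a projection in $J\otimes\cO_\infty$.

Work modulo the ideal generated by $p$, where $w$ is unitary. There $v^*=hw^*$, so $h=v^*v=h^2$. Then $1=ww^*=vv^*+1-h$, that is, $h=vv^*$. As $(1\otimes t_{k+1}^*)v=0$, we obtain $h=(1\otimes t_{k+1}^*)h(1\otimes t_{k+1})=0$. Therefore $b\otimes1=h(b\otimes1)$ vanishes in the quotient, and so does $a\otimes 1$.
\end{proof}

\section{Constructing the inverse of an asymptotic morphism}

From here to the end of Subsection \ref{subsproj}, the algebra $B\ne0$ is separable and stable, and $A$ is generated by self-adjoint contractions $a_1,\dots,a_d$. Let $P=C^*(\mathbb F_d)$, with generators $w_1,\dots,w_d$. The $*$-homomorphism $P\to A^+$ given by $w_j\mapsto\exp(ia_j)$ is surjective. Fix a strictly positive contraction $r$ in its kernel.

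A \emph{tuple} is a $d$-tuple $\mu=(\mu_1,\dots,\mu_d)$ of unitaries in a unital $C^*$-algebra. We identify it with a unital $*$-homomorphism defined on $P$ and call $\|\mu(r)\|$ its \emph{defect}. The defect vanishes exactly when $\mu$ factors through $A^+$, as does the trivial tuple $\one=(1,\dots,1)$. Since $r$ is a limit of polynomials, $\mu(r)$ depends uniformly continuously on $\mu$, with a modulus independent of the ambient algebra.

We say that $\mu$ is \emph{over $B$} if all $\mu_j$ lie in $1+B$. By lifting the elements $\phi(a_j)$ and exponentiating, we identify asymptotic morphisms $\phi:A\to B$ with continuous paths $(\mu_t)$ of tuples over $B$ whose defects tend to $0$. The same applies to homotopies. The zero morphism corresponds to $\one$, and the sum corresponds to
$$\mu\oplus\nu=s_1\mu s_1^*+s_2\nu s_2^*,$$
where $s_1,s_2\in M(B)$ are fixed isometries with $s_1s_1^*+s_2s_2^*=1$. The defect of a sum is the larger of the two defects.

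Write $\mu\sim_\varepsilon\nu$ if $\mu$ and $\nu$ are joined by a continuous path of tuples over $B$ of defect less than $\varepsilon$. The usual homotopies showing that $\oplus$ is commutative and associative, with neutral element $\one$, do not change defects.

\begin{lemma}\label{discrete}
Let $(\mu_t)$ be an asymptotic morphism. Suppose that for every $\varepsilon>0$ and all sufficiently large $t$ there is a tuple $\nu$ with $\mu_t\oplus\nu\sim_\varepsilon\one$. Then $(\mu_t)$ is invertible in $[[A,B]]$.
\end{lemma}

\begin{proof}
Bounded intervals of the parameter do not matter. For large integers $k$, choose $\varepsilon_k\downarrow0$ and $\nu_k$ such that $\mu_k\oplus\nu_k\sim_{\varepsilon_k}\one$ and the defect of $\mu_t$ is less than $\varepsilon_k$ for $t\ge k$. Then
$$\nu_k\sim_{\varepsilon_k}\nu_k\oplus\mu_{k+1}\oplus\nu_{k+1}\sim_{\varepsilon_k}\nu_k\oplus\mu_k\oplus\nu_{k+1}\sim_{\varepsilon_k}\nu_{k+1}.$$
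So the $\nu_k$ lie on an asymptotic morphism $(\nu_t)$. It suffices to invert $\sigma_t=\mu_t\oplus\nu_t$.

Choose a path from $\sigma_k$ to $\one$ of defect less than $\varepsilon_k$. At time $k$, insert into $\sigma$ an excursion along this path and back. Letting the excursions grow gives a homotopy from $\sigma$ to a concatenation $\sigma'$ of loops $\ell_k$ based at $\one$. Let $\sigma''$ be the concatenation of the reversed loops $\ell_k^{-1}$.

The loop $\ell_k\oplus\ell_k^{-1}$ can be contracted, with fixed base point and without increasing its maximal defect. Indeed, traverse the two summands one after the other and rotate the second into the first position; what remains is a loop followed by its reverse. Hence $\sigma'\oplus\sigma''$ is null-homotopic.
\end{proof}

Let $\cT$ be a set of tuples in $M(B)$ that contains $\one$ and is closed under $\oplus$. Except in the proof of Theorem \ref{connective}, $\cT$ will be the set of all tuples over $B$. A \emph{pair} $(\mu,e)$ consists of $\mu\in\cT$ and a positive contraction $e\in M(B)$. Put $m=2d+1$ and
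$$z(\mu,e)=(1,\operatorname{Re}\mu_1,\operatorname{Im}\mu_1,\dots,\operatorname{Re}\mu_d,\operatorname{Im}\mu_d,e),\qquad z(\mu)=z(\mu,1),$$
with coordinates $z_0,\dots,z_m$. We say that $(\mu,e)$ is \emph{$\delta$-subordinate} to a pair $(\lambda,f)$ if
$$\|[e,\mu_j]\|\le\delta\quad(1\le j\le d),\qquad \|\mu(r)e\|\le\delta,$$
and there is $W\in M(B)$ with
\begin{equation}\label{sub}
\|W^*z_j(\lambda,f)W-e\,z_j(\mu)\,e\|\le\delta\qquad(0\le j\le m).
\end{equation}
Informally, $\mu$ is almost a representation of $A$ on the support of $e$, and there it looks like a piece of $\lambda$ on which $f=1$.

A \emph{$\delta$-chain} is a finite sequence of pairs
$$(\mu^0,e_0)=(\one,1),\ (\mu^1,e_1),\ \dots,\ (\mu^n,e_n),\qquad n\geq 1,$$
each $\delta$-subordinate to the preceding one. Let $\cS$ be the set of last terms of $\delta$-chains. The pair $(\one,1)$ is subordinate to itself, so it lies in $\cS$ and chains can be lengthened at the start. Adding two chains of equal length shows that $\cS$ is closed under $\oplus$.

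In the rest of this section, $x\approx y$ means that $\|x-y\|$ is bounded by a function of $\delta$ that tends to $0$ with $\delta$. This function may depend on $d$ and $r$, but not on the chain or its length.

\begin{lemma}\label{Q}
Given a $\delta$-chain as above, let $\hat\mu=\diag(\mu^0,\dots,\mu^n)$. There is a continuous path $Q(s)$, $0\le s\le n$, of self-adjoint elements of $M_{n+1}(M(B))$ such that $Q(0)=\diag(1,0,\dots,0)$ and
$$Q(s)^2\approx Q(s),\qquad Q(s)\hat\mu_j\approx\hat\mu_jQ(s),\qquad\hat\mu(r)Q(s)\approx0 .$$
The last column of $Q(n)$ is $\approx(0,\dots,0,W(1-e_n^2)^{1/2},e_n^2)^T$ for a contraction $W$.
\end{lemma}

\begin{proof}
Let $W_i$ be the multiplier in \eqref{sub} for the $i$-th step, divided by $(1+\delta)^{1/2}$ so that it is a contraction. Put
$$E_i=W_i^*W_i,\qquad R_i=(1-E_i)^{1/2},\qquad F_i=W_{i+1}W_{i+1}^*,$$
with $E_0=1$ and $F_n=0$.

The coordinates $0$ and $m$ in \eqref{sub} give $E_i\approx e_i^2$ and $W_i^*(1-e_{i-1})W_i\approx0$, whence $e_{i-1}W_i\approx W_i$. The other coordinates give $W_i^*\mu^{i-1}_jW_i\approx e_i\mu^i_je_i$. Put $T=\mu_j^{i-1}W_i-W_i\mu^i_j$. Expanding $T^*T$ and using $[e_i,\mu^i_j]\approx0$, we get $T\approx0$. Thus
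\begin{equation}\label{rel}
E_{i-1}W_i\approx W_i,\qquad\mu^{i-1}_jW_i\approx W_i\mu^i_j,\qquad\mu^i(r)W_i^*\approx0 .
\end{equation}
For $s\in[0,n]$, replace $W_i$ by $t_iW_i$, where $t_i=\min\{1,(s-i+1)_+\}$, and redefine $E_i,R_i,F_i$ accordingly. The relations \eqref{rel} persist, because for $i\geq2$ we have $t_{i-1}=1$ whenever $t_i\ne0$. Let $Q=Q(s)$ be the tridiagonal matrix with
$$Q_{ii}=E_i-F_i,\qquad Q_{i-1,i}=W_iR_i,\qquad Q_{i,i-1}=R_iW_i^* .$$
By \eqref{rel} we have $R_iW_{i+1}\approx0$ and $E_iF_i\approx F_i\approx F_iE_i$. Hence
\begin{align*}
(Q^2)_{ii}&=(E_i-F_i)^2+(E_i-E_i^2)+(F_i-F_i^2)\approx E_i-F_i,\\
(Q^2)_{i-1,i}&=(E_{i-1}-F_{i-1})W_iR_i+W_iR_i(E_i-F_i)\\
&\approx W_i(1-E_i)R_i+W_iR_iE_i=W_iR_i,\\
(Q^2)_{i-1,i+1}&=W_iR_iW_{i+1}R_{i+1}\approx0 .
\end{align*}
The second relation in \eqref{rel} shows that all entries of $[Q,\hat\mu_j]$ are $\approx0$. The same holds for $\hat\mu(r)Q$, because $\mu^0(r)=0$,
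$$\mu^i(r)E_i\approx0,\qquad \mu^i(r)W_{i+1}\approx\mu^i(r)E_iW_{i+1}\approx0,$$
and $R_iW_i^*=W_i^*(1-W_iW_i^*)^{1/2}$.

Each of the matrices $Q^2-Q$, $[Q,\hat\mu_j]$ and $\hat\mu(r)Q$ has at most five non-zero diagonals. Its norm is therefore at most five times the largest norm of an entry, whatever $n$ is. The statements about $Q(0)$ and $Q(n)$ follow from the definition of $Q$.
\end{proof}

\begin{prop}\label{inverse}
Let $\cT$ be the set of tuples over $B$. For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $(\mu,e)\in\cS$ and $\|(1-e)(\mu_j-1)\|\le\delta$ for all $j$, then $\mu\oplus\nu\sim_\varepsilon\one$ for some tuple $\nu$.
\end{prop}

\begin{proof}
Apply Lemma \ref{Q} to a chain ending at $(\mu,e)$ and put
$$\lambda_j(s)=1+Q(s)(\hat\mu_j-1)\in1+M_{n+1}(B).$$
If the relations of Lemma \ref{Q} were exact, $\lambda(s)$ would be the tuple $Q\hat\mu+(1-Q)\one$, of defect zero. Approximating $r$ by polynomials, we see that the $\lambda_j(s)$ are $\approx$ unitary and that their polar parts form a path of tuples over $M_{n+1}(B)$ of defect $\approx0$. This path starts at $\one$, since $\mu^0=\one$.

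By the assumption on $e$, the last column of $\lambda_j(n)$ is $\approx(0,\dots,0,\mu_j)^T$. As $\lambda_j(n)$ is $\approx$ unitary, it follows that $\lambda(n)\approx\diag(\nu,\mu)$ for a tuple $\nu$ over $M_n(B)\cong B$. The polar parts along the segment from $\lambda(n)$ to $\diag(\nu,\mu)$ complete the path, again with defect $\approx0$.
\end{proof}

\section{Proof of the main theorem}

We shall describe $\cS$ by linear inequalities and collect all of them in one self-adjoint element $x$ of a tensor product. We then show that a representation that violates these inequalities violates them by a fixed amount. By Lemma \ref{proj}, this yields a projection.

\subsection{The inequalities satisfied by chains}

Fix $\delta>0$ and put $\eta=\delta/2$. Let $B$ act on a Hilbert space $H$ by an infinite multiple of its universal representation, and let $N=B'=M(B)'$. Since $\cS$ is closed under $\oplus$, the set
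$$\cV=\{(W^*z_j(\lambda,f)W)_{j=0}^m:\ (\lambda,f)\in\cS,\ W\in M(B)\}$$
is a convex cone. Let $\cY$ be the set of all families $y=(c_0,\dots,c_m,g)$ of self-adjoint elements of $N$ such that
$$-g\le c_j\le g\le1\ \text{ for all }j,\qquad\sum_jk_jc_j\le0\ \text{ for all }k\in\cV .$$
This set is convex and weak$^*$ compact, and it contains $0$. For $\mu\in\cT$ put
$$y[\mu]=\sum_jz_j(\mu)c_j .$$
For $\alpha\ge0$, let $\cG(\mu,\alpha)$ be the convex set of positive $G\in M(B)$ for which there is $k\in\cV$ with
$$\pm(z_j(\mu)-k_j)\le\alpha+G\qquad(0\le j\le m).$$

\begin{lemma}\label{dual}
For every $\xi\in H$,
$$\inf_{G\in\cG(\mu,\alpha)}\langle G\xi,\xi\rangle\le\max_{y\in\cY}\langle(y[\mu]-\alpha g)\xi,\xi\rangle .$$
\end{lemma}

\begin{proof}
Let $\omega=\langle\,\cdot\,\xi,\xi\rangle$. For self-adjoint $z_0,\dots,z_m,b\in M(B)$ set
$$p(z,b)=\inf\{\omega(G):\ G\ge0,\ \exists k\in\cV\ \ \forall j\ \ {\pm(z_j-k_j)}\le b+G\}.$$
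This function is finite, non-negative and sublinear. By the Hahn--Banach theorem there is a linear functional
$$(z,b)\mapsto\sum_j\psi_j(z_j)-\chi(b)$$
that is dominated by $p$ and equals $p$ at $(z(\mu),\alpha1)$.

Let $b\ge0$. Then $p(0,b)=0$ and $p(0,-b)\le\omega(b)$. Also $p(z,b)=0$ if one coordinate of $z$ is $\pm b$ and the others vanish. Therefore $0\le\chi\le\omega$ and $\pm\psi_j\le\chi$. By the Radon--Nikodym theorem for positive functionals, there are self-adjoint $g,c_j\in N$, supported on $\overline{M(B)\xi}$, such that $-g\le c_j\le g\le1$ and
$$\chi(b)=\langle bg\xi,\xi\rangle,\qquad\psi_j(b)=\langle bc_j\xi,\xi\rangle\qquad(b\in M(B)).$$
For $k\in\cV$ and $V\in M(B)$ we have $V^*kV\in\cV$, so $p(V^*kV,0)=0$. This gives $\langle\sum_jk_jc_jV\xi,V\xi\rangle\le0$, and hence $\sum_jk_jc_j\le0$. Thus $y=(c_0,\dots,c_m,g)$ lies in $\cY$, and $p(z(\mu),\alpha1)=\langle(y[\mu]-\alpha g)\xi,\xi\rangle$.
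\end{proof}

\begin{lemma}\label{reach}
Suppose that $\mu\in\cT$ has defect at most $\delta$ and that $y[\mu]\le\eta$ for all $y\in\cY$. Then $(\mu,e)\in\cS$ for every positive contraction $e\in B$ with $\|[e,\mu_j]\|\le\delta$ for all $j$.
\end{lemma}

\begin{proof}
We claim that $\|eGe\|<\delta$ for some $G\in\cG(\mu,0)$. Otherwise the convex set $e\,\cG(\mu,0)\,e\subset B$ is disjoint from the open convex set $\{b=b^*\in B:\|b_+\|<\delta\}$. Separating them gives a state $\omega$ of $B$ with $\omega(eGe)\ge\delta$ for all $G\in\cG(\mu,0)$. Write $\omega=\langle\,\cdot\,\xi,\xi\rangle$ with $\xi\in H$ a unit vector. Lemma \ref{dual}, applied to $e\xi$, then gives $\delta\le\eta$, which is false.

So there is $k=W^*z(\lambda,f)W\in\cV$ with $\|e(z_j(\mu)-k_j)e\|<\delta$ for all $j$. The multiplier $We$ shows that $(\mu,e)$ is $\delta$-subordinate to $(\lambda,f)\in\cS$.
\end{proof}

For $Z\in P\tmax N$ and $\mu\in\cT$, let $Z(\mu)$ be the image of $Z$ in $B(H)$. Enumerate $\mathbb F_d$ as $\gamma_1,\gamma_2,\dots$, choose isometries $v_l\in N$ with orthogonal ranges, and put
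$$X=\sum_l2^{-l}\gamma_l\otimes v_l\in P\tmax N .$$
For $b\in M(B)$ and $\xi\in H$ we have
\begin{equation}\label{X}
\langle bX(\mu)\xi,X(\mu)\xi\rangle=\sum_l4^{-l}\langle b\mu(\gamma_l)\xi,\mu(\gamma_l)\xi\rangle .
\end{equation}

\begin{lemma}\label{amplify}
For every $\theta>0$ there is $L>0$ with the following property. For each $y\in\cY$ there is $y'=(c'_0,\dots,c'_m,g')\in\cY$ such that
$$y[\mu]\le\theta+L\,X(\mu)^*\bigl(\mu(r)+y'[\mu]-\eta g'\bigr)X(\mu)\qquad\text{for all }\mu\in\cT .$$
\end{lemma}

\begin{proof}
For $\mu\in\cT$ and a unit vector $\xi$, put $\zeta=X(\mu)\xi$ and
$$\Delta(\mu,\xi)=\langle\mu(r)\zeta,\zeta\rangle+\max_{y'\in\cY}\langle(y'[\mu]-\eta g')\zeta,\zeta\rangle .$$
Both terms are non-negative.

\emph{Claim.} There is $\tau>0$ such that $\Delta(\mu,\xi)<\tau$ implies $\langle y[\mu]\xi,\xi\rangle\le\theta$ for all $y\in\cY$.

Suppose not. Then there are $\mu^n\in\cT$, unit vectors $\xi_n$ and $y_n\in\cY$ with
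$$\Delta(\mu^n,\xi_n)\to0,\qquad \langle y_n[\mu^n]\xi_n,\xi_n\rangle>\theta .$$
Put $\zeta_n=X(\mu^n)\xi_n$. Lemma \ref{dual} gives $G_n\in\cG(\mu^n,\eta)$, with corresponding $k^n\in\cV$, such that $\langle G_n\zeta_n,\zeta_n\rangle\to0$. Let $R_n=(1+G_n)^{-1/2}$ and $h_n=1-R_n^2$. Then $0\le h_n\le1$, $h_n\le G_n$, and
\begin{equation}\label{RR}
\pm R_n(z_j(\mu^n)-k^n_j)R_n\le\eta+h_n .
\end{equation}

Consider the unital $C^*$-subalgebra of $\ell^\infty(\mathbb N,M(B))$ generated by the tuple $\mu=(\mu^n)_n$ and the element $h=(h_n)_n$. Let $\omega$ be the limit of the vector states of the $\xi_n$ along a free ultrafilter, and let $(\pi,\Omega)$ be its GNS representation. By \eqref{X}, the positive operators $\pi(h)$ and $\pi(\mu(r))$ annihilate all vectors $\pi(\mu(\gamma))\Omega$, $\gamma\in\mathbb F_d$. The closed span of these vectors is therefore invariant under all the generators, so it is the whole space. Thus $h$ and $\mu(r)$ lie in $\ker\pi$.

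A quasicentral approximate unit of $\ker\pi$ now provides a positive contraction $e=(e_n)_n$ with
$$\pi(e)=1,\qquad\|[e,\mu_j]\|\le\delta,\qquad\|\mu(r)e\|\le\delta,\qquad\|he\|\le\delta/6 .$$
Since $(1-R_n)^2\le h_n^2$, we have $\|(1-R_n)e_n\|\le\delta/6$. Together with \eqref{RR} this gives
$$\|e_nR_nk^n_jR_ne_n-e_nz_j(\mu^n)e_n\|\le\eta+3\cdot\delta/6=\delta .$$
Write $k^n=W^*z(\lambda,f)W$ with $(\lambda,f)\in\cS$. The multiplier $WR_ne_n$ shows that $(\mu^n,e_n)$ is $\delta$-subordinate to $(\lambda,f)$. Hence $(\mu^n,e_n)\in\cS$ and $z(\mu^n,e_n)\in\cV$.

The difference $z(\mu^n)-z(\mu^n,e_n)$ equals $1-e_n$ in the last coordinate and $0$ in the others. By the definition of $\cY$, it follows that $y_n[\mu^n]\le1-e_n$. So $\theta\le\omega(1-e)=0$. This contradiction proves the claim.

Put $L=(m+1)/\tau$. Since $\|y[\mu]\|\le m+1$, the claim gives
$$\langle y[\mu]\xi,\xi\rangle\le\theta+L\Delta(\mu,\xi)$$
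for all $y$, $\mu$ and unit vectors $\xi$. Fix $y$ and consider the weak$^*$ continuous affine functions
$$F_{\mu,\xi}(y')=\langle y[\mu]\xi,\xi\rangle-L\langle(\mu(r)+y'[\mu]-\eta g')X(\mu)\xi,X(\mu)\xi\rangle$$
on $\cY$. Each has minimum at most $\theta$. They form a convex set: as $s_1,s_2$ commute with $N$,
$$tF_{\mu,\xi}+(1-t)F_{\nu,\xi'}=F_{\mu\oplus\nu,\ \sqrt t\,s_1\xi+\sqrt{1-t}\,s_2\xi'} .$$
By the minimax theorem there is a single $y'\in\cY$ at which all of them are at most $\theta$.
\end{proof}

\subsection{Constructing the projection}\label{subsproj}

Let $S$ be an infinite set of cardinality at least that of $\cY$. Put $I=\cY\times S$, and let $y_i$ be the first coordinate of $i\in I$. Since $|I|=|S|$, every map $I\to\cY$ has the form $i\mapsto y_{\iota(i)}$ for an injection $\iota:I\to I$. Consider the von Neumann algebras
$$N\subset\widetilde N=\ell^\infty(I,N)\subset C=N\,\overline\otimes\,B(\ell^2(I))$$
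acting on $H\otimes\ell^2(I)$. They commute with $M(B)$.

Let $\hat z=(1,\operatorname{Re}w_1,\operatorname{Im}w_1,\dots,\operatorname{Re}w_d,\operatorname{Im}w_d,1)\in P^{m+1}$. Let $x$ be the self-adjoint element of the algebraic tensor product $P\odot\widetilde N$ whose $i$-th coordinate is $\sum_j\hat z_j\otimes c_j$, where $y_i=(c_0,\dots,c_m,g)$. Thus
\begin{equation}\label{xmu}
x(\mu)=\bigoplus_{i\in I}y_i[\mu]\qquad(\mu\in\cT).
\end{equation}
In particular $x(\one)\le0$, because $(\one,1)\in\cS$.

\begin{lemma}\label{absorb}
For every $\theta>0$ there are $L>0$ and $v\in C$ such that $v^*(x-\eta)v\in P\odot\widetilde N$ and the element
$$Z=\theta+LX^*\bigl(r\otimes1+v^*(x-\eta)v\bigr)X-x\ \in P\tmax\widetilde N$$
has coordinates $Z_i\in P\tmax N$ satisfying $Z_i(\mu)\ge0$ for all $i\in I$ and $\mu\in\cT$.
\end{lemma}

\begin{proof}
Take $L$ from Lemma \ref{amplify}, and let $y'_i=(c'_{i0},\dots,c'_{im},g'_i)$ correspond to $y_i$. Write
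$$c'_{ij}=(g'_i)^{1/2}c''_{ij}(g'_i)^{1/2},$$
where the $c''_{ij}\in N$ are self-adjoint contractions supported on the support of $g'_i$. For $k\in\cV$, the operator $\sum_jk_jc''_{ij}$ is non-positive on the range of $(g'_i)^{1/2}$ and vanishes on its kernel. Hence $y''_i=(c''_{i0},\dots,c''_{im},1)$ lies in $\cY$.

Choose an injection $\iota$ with $y_{\iota(i)}=y''_i$. With $(\epsilon_i)$ the standard basis of $\ell^2(I)$, define $v\in C$ by
$$v(\xi\otimes\epsilon_i)=(g'_i)^{1/2}\xi\otimes\epsilon_{\iota(i)} .$$
Then $v^*(x-\eta)v$ lies in $P\odot\widetilde N$, and its $i$-th coordinate is $\sum_j\hat z_j\otimes c'_{ij}-\eta\otimes g'_i$. The inequality $Z_i(\mu)\ge0$ is now that of Lemma \ref{amplify}.
\end{proof}

\begin{prop}\label{gap}
Let $\cT$ be the set of tuples over $B$, and let $\bar x$ be the image of $x$ in $A^+\tmax C$. Then $\bar x_+\in A\tmax C$, and $\bar x_+\otimes1$ lies in the ideal generated by a projection of $A\tmax(C\otimes\cO_\infty)$.
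\end{prop}

\begin{proof}
We first show that the element $Z$ of Lemma \ref{absorb} is positive in $P\tmax\widetilde N$. By (K), it suffices to check this in representations that are normal on $\widetilde N$. Such a representation is a direct sum over $i\in I$. So it suffices to show that $Z_i$ is positive in every cyclic representation $\sigma$ of $P\tmax N$ that is normal on $N$.

As an $N$-module, the space of $\sigma$ is countably generated, so it is a countable sum of cyclic normal representations. The algebra $M(B)\subset N'$ contains a sequence of isometries with orthogonal ranges. Hence every normal state of $N$ is a vector state on $H$, and the space of $\sigma$ embeds in $H$ as an $N$-module. Extend the unitaries $\sigma(w_j)$ by the identity on the orthogonal complement. They become elements of $N'=B''$, of the form $\exp(ib_j)$ with $b_j\in B''$ self-adjoint. By Kaplansky's density theorem they form a strong$^*$ limit of tuples $\mu$ over $B$. Since $Z_i(\mu)\ge0$ for all these $\mu$, we get $\sigma(Z_i)\ge0$. Thus $Z\ge0$.

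Now map $Z$ to $A^+\tmax C$, where $r\otimes1$ becomes zero. Keeping the name $X$ for its image, we obtain
\begin{equation}\label{key}
\bar x\le\theta+LX^*v^*(\bar x-\eta)vX .
\end{equation}
Modulo the ideal generated by $(\bar x-\eta)_+$, this gives $\bar x\le\theta$. As $\theta>0$ is arbitrary, $\bar x_+$ lies in that ideal.

The image of $\bar x$ under the quotient map $A^+\tmax C\to C$ is $x(\one)\le0$. Therefore $\bar x_+\in A\tmax C$, and Lemma \ref{proj} applies to $a=\bar x_+$.
\end{proof}

\subsection{Main result}

From now on $A$, $B$ and $D$ are arbitrary separable $C^*$-algebras.

\begin{theorem}\label{invertible}
An asymptotic morphism $\phi:A\to B\otimes\K$ is invertible in $[[A,B\otimes\K]]$ if and only if it kills projections.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{easy}. Suppose that $\phi$ kills projections. Then so does $\phi\otimes id_\K$, and an inverse of $\phi\otimes id_\K$ restricts on a corner to an inverse of $\phi$. By (OZ), we may therefore assume that $A$ is finitely generated and that $\phi$ maps into a stable algebra $B\neq 0$. Represent $\phi$ by a path $(\mu_t)$ of tuples over $B$, and let $\cT$ be the set of all tuples over $B$.

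Given $\varepsilon>0$, choose $\delta$ as in Proposition \ref{inverse} and form $C$ and $x$ for this $\delta$. By Proposition \ref{gap}, $\phi^{C\otimes\cO_\infty}$ vanishes on $\bar x_+\otimes1$. This means that the positive part of $(\mu_t\otimes id)(x)\in B^+\tmax C$ tends to $0$ in norm. Represent this algebra on $H\otimes\ell^2(I)$ and use \eqref{xmu}. For all large $t$ we get
$$y[\mu_t]\le\eta\ \text{ for all }y\in\cY,\qquad \|\mu_t(r)\|\le\delta .$$
For such $t$, choose a positive contraction $e\in B$ with
$$\|(1-e)(\mu_{t,j}-1)\|\le\delta/2,\qquad\|(\mu_{t,j}-1)(1-e)\|\le\delta/2\qquad(1\le j\le d).$$
Lemma \ref{reach} gives $(\mu_t,e)\in\cS$. Proposition \ref{inverse} then gives a tuple $\nu$ with $\mu_t\oplus\nu\sim_\varepsilon\one$. By Lemma \ref{discrete}, $\phi$ is invertible.
\end{proof}

\begin{theorem}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] $D\otimes\K$ and $S^2A\otimes\K$ are asymptotically equivalent.
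\item[(ii)] $D$ is $E$-equivalent to $A$, and $D\tmax C$ has no non-zero projections for every separable $C$.
\item[(iii)] $D$ is $E$-equivalent to $A$, and $\Prim(D\tmax C)$ has no non-empty compact open subsets for every separable $C$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem \ref{invertible} to the corner inclusion $D\to D\otimes\K$. It shows that $D$ is homotopy symmetric if and only if no $D\tmax C$ with $C$ separable contains a non-zero projection.

(i)$\Rightarrow$(ii). By Bott periodicity $D$ is $E$-equivalent to $A$. The monoid $[[D,D\otimes\K]]$ is isomorphic to $[[D,S^2A\otimes\K]]$, which is a group because the target is a suspension. So $D$ is homotopy symmetric.

(ii)$\Rightarrow$(i). Both $D\otimes\K$ and $S^2A\otimes\K$ are homotopy symmetric, and they are $E$-equivalent. By (DL), the functor to $E$-theory is bijective on all morphisms between these two algebras, including their endomorphisms. So the $E$-equivalence and its inverse lift to mutually inverse classes of asymptotic morphisms.

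(ii)$\Rightarrow$(iii). A non-empty compact open set corresponds to a non-zero ideal $J$ of $D\tmax C$ that is compact in the lattice of ideals. Let $a$ be strictly positive in $J$. By compactness, $J$ is generated by $(a-\eta)_+$ for some $\eta>0$. Lemma \ref{proj} then gives a non-zero projection in $D\tmax(C\otimes\cO_\infty)$.

(iii)$\Rightarrow$(ii). The primitive ideals that do not contain a given projection form a compact open set.
\end{proof}

The algebra $D=qA$ satisfies (ii). Indeed, it is $KK$-equivalent to $A$, and the sum of its identity map and its flip automorphism is null-homotopic \cite{Cu}, so Lemma \ref{easy} applies. This recovers the theorem of \cite{Sh}. Taking $D=A$ and using (DL), we obtain the following.

\begin{cor}\label{unsusp}
The following are equivalent.
\begin{itemize}
\item[(i)] $A\otimes\K$ is asymptotically equivalent to $S^2A\otimes\K$.
\item[(ii)] $A$ is homotopy symmetric.
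\item[(iii)] The map $[[A,B\otimes\K]]\to E(A,B)$ is bijective for every separable $B$.
\item[(iv)] $A\tmax C$ has no non-zero projections for every separable $C$.
\end{itemize}
\end{cor}

If $A$ is nuclear and $p\in A\otimes C$ is a projection, there is a smallest ideal $J$ of $A$ with $p\in J\otimes C$, and this ideal is compact. So for nuclear $A$, condition (iv) holds exactly when $\Prim A$ has no non-empty compact open subsets. This is the criterion of \cite{Ga}.

\begin{cor}\label{perm}
The class of separable homotopy symmetric $C^*$-algebras is closed under
\begin{itemize}
\item[(a)] extensions and sequential inductive limits;
\item[(b)] passage to hereditary subalgebras and to ranges of conditional expectations;
\item[(c)] crossed products by second countable compact groups.
\end{itemize}
It also contains every separable $C_0(Y)$-algebra whose fibres are homotopy symmetric.
\end{cor}

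\begin{proof}
We check condition (iv) of Corollary \ref{unsusp}. For (a), the functor $-\tmax C$ preserves extensions and inductive limits, and so does the absence of non-zero projections. The inclusions in (b) remain injective after applying $-\tmax C$, see \cite[Section 3.6]{BO}. For (c), the algebra $(A\rtimes G)\tmax C=(A\tmax C)\rtimes G$ embeds in $(A\tmax C)\otimes\K(L^2(G))$. Finally, if $A$ is a $C_0(Y)$-algebra, then $A\tmax C$ is one with fibres $A_y\tmax C$, and an element that vanishes in every fibre is zero.
\end{proof}

Recall from \cite{DP1,DP2} that $A$ is \emph{connective} if there are completely positive contractions $\beta_k:A\to C_0((0,1],B(\ell^2))$ that are asymptotically multiplicative and satisfy $\limsup_k\|\beta_k(a)\|=\|a\|$ for all $a\in A$. Every separable subalgebra of a cone is connective.

The next example uses a Kazhdan projection to separate the maximal and minimal tensor products, an idea that goes back to Skandalis \cite{Sk}. The group $\Gamma=SL_3(\mathbb Z)$ has property (T) and is exact \cite{BO}, and $C^*_r(\Gamma)$ is simple \cite{BCH}. By Kirchberg's embedding theorem \cite{KP}, we may regard $C^*_r(\Gamma)$ as a unital subalgebra of $\cO_2$.

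\begin{prop}\label{example}
The algebra
$$A=\{f\in C_0((0,1],\cO_2):\ f(1)\in C^*_r(\Gamma)\}$$
is exact and connective, and $\Prim A\cong(0,1]$. However, $A$ is not homotopy symmetric.
\end{prop}

\begin{proof}
The algebra $A$ is a subalgebra of the cone over $\cO_2$ and a continuous field over $(0,1]$ with simple fibres. This gives the first three assertions.

Let $\lambda,\rho$ be the left and right regular representations of $\Gamma$, and let $C=C^*(\rho(\Gamma))$. Let $p\in C^*_r(\Gamma)\tmax C$ be the image of the Kazhdan projection under $\gamma\mapsto\lambda(\gamma)\otimes\rho(\gamma)$. Then $p\ne0$, because the conjugation representation on $\ell^2(\Gamma)$ has a non-zero invariant vector. The image of $p$ in $C^*_r(\Gamma)\tmin C\subset\cO_2\otimes C$ is zero, because $\lambda\otimes\rho$ is a multiple of the regular representation.

Consider the exact sequence
$$0\to C_0((0,1),\cO_2\otimes C)\to A\tmax C\to C^*_r(\Gamma)\tmax C\to0$$
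and the map $\kappa:A\tmax C\to C_0((0,1],\cO_2\otimes C)$, which is the identity on the ideal. If $b$ lifts $p$, then $\kappa(b)$ vanishes at $1$ and so belongs to the ideal. Hence $b-\kappa(b)$ is a lift of $p$ in $\ker\kappa$. The quotient map is injective on $\ker\kappa$, so this lift is a non-zero projection. By Corollary \ref{unsusp}, $A$ is not homotopy symmetric.
\end{proof}

The cone over $\cO_2$ has the same primitive ideal space and is homotopy symmetric. So no condition on $\Prim A$ alone characterizes homotopy symmetry, even among exact algebras. Our last result removes exactness from Gabe's description of connectivity.

\begin{theorem}\label{connective}
A separable $C^*$-algebra $A$ is connective if and only if $A\tmin B(\ell^2)$ has no non-zero projections.
\end{theorem}

\begin{proof}
Necessity is due to Dadarlat and Pennig \cite{DP2}. Conversely, the assumption implies that no $A\tmin C$ has a non-zero projection, since separable subalgebras of $C$ embed in $B(\ell^2)$. Connectivity passes to subalgebras, so by (OZ) we may assume that $A$ is finitely generated.

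Take $B=\K$, and let $\cT$ be the set of tuples of defect zero in $M(B)=B(\ell^2)$. Let $\mu\in\cT$ be a faithful representation of $A^+$. Fix $\delta>0$ and form $C$ and $x$ as in Subsection \ref{subsproj}. Now $H$ is a multiple of $\ell^2$, so $\mu(P)$ and $C$ generate a copy of $A^+\tmin C$. By Lemma \ref{absorb}, inequality \eqref{key} holds in this algebra. As in Proposition \ref{gap}, $x(\mu)_+\otimes1$ lies in the ideal generated by a projection of $A\tmin(C\otimes\cO_\infty)$. That projection is zero, so $y[\mu]\le0$ for all $y\in\cY$.

By Lemma \ref{reach}, $(\mu,e)\in\cS$ for every $e$ far enough along a quasicentral approximate unit of $\K$. Apply Lemma \ref{Q} to a chain ending at $(\mu,e)$. Here $\hat\mu$ is a representation of $A^+$, and the maps
$$\beta_s(a)=Q(s)\hat\mu(a)Q(s),\qquad a\in A,\quad 0\le s\le n,$$
form a continuous path of completely positive maps with $\beta_0=0$. As $\delta\to0$ they become multiplicative, uniformly in $s$, and $\sup_s\|Q(s)\|\to1$. For each $a\in A$, the last diagonal entry of $\beta_n(a)$ differs from $e^2\mu(a)$ by a term that tends to $0$ with $\delta$. Let $\delta\to0$ and $e\to1$ strongly, so that $\|e^2\mu(a)\|\to\|a\|$. After rescaling the maps and the parameter $s$, we obtain the sequence required in the definition of connectivity.
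\end{proof}

\begin{thebibliography}{99}

\bibitem{BCH} M. Bekka, M. Cowling, P. de la Harpe, \emph{Some groups whose reduced $C^*$-algebra is simple}, Publ. Math. IH\'ES 80 (1994), 117--134.

\bibitem{BC} B. Blackadar, J. Cuntz, \emph{The structure of stable algebraically simple $C^*$-algebras}, Amer. J. Math. 104 (1982), 813--822.

\bibitem{BO} N. P. Brown, N. Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{CH} A. Connes, N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris 311 (1990), 101--106.

\bibitem{Cu} J. Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory 1 (1987), 31--51.

\bibitem{DL} M. Dadarlat, T. A. Loring, \emph{$K$-homology, asymptotic representations, and unsuspended $E$-theory}, J. Funct. Anal. 126 (1994), 367--382.

\bibitem{DP1} M. Dadarlat, U. Pennig, \emph{Deformations of nilpotent groups and homotopy symmetric $C^*$-algebras}, Math. Ann. 367 (2017), 121--134.

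\bibitem{DP2} M. Dadarlat, U. Pennig, \emph{Connective $C^*$-algebras}, J. Funct. Anal. 272 (2017), 4919--4943.

\bibitem{Ga} J. Gabe, \emph{Traceless AF embeddings and unsuspended $E$-theory}, Geom. Funct. Anal. 30 (2020), 323--333.

\bibitem{Ki} E. Kirchberg, \emph{Commutants of unitaries in UHF algebras and functorial properties of exactness}, J. Reine Angew. Math. 452 (1994), 39--77.

\bibitem{KP} E. Kirchberg, N. C. Phillips, \emph{Embedding of exact $C^*$-algebras in the Cuntz algebra $\cO_2$}, J. Reine Angew. Math. 525 (2000), 17--53.

\bibitem{KR} E. Kirchberg, M. R{\o}rdam, \emph{Purely infinite $C^*$-algebras: ideal-preserving zero homotopies}, Geom. Funct. Anal. 15 (2005), 377--415.

\bibitem{OZ} C. L. Olsen, W. R. Zame, \emph{Some $C^*$-algebras with a single generator}, Trans. Amer. Math. Soc. 215 (1976), 205--217.

\bibitem{PR} C. Pasnicu, M. R{\o}rdam, \emph{Purely infinite $C^*$-algebras of real rank zero}, J. Reine Angew. Math. 613 (2007), 51--73.

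\bibitem{Pi} G. Pisier, \emph{A simple proof of a theorem of Kirchberg and related results on $C^*$-norms}, J. Operator Theory 35 (1996), 317--335.

\bibitem{Sh} T. Shulman, \emph{The $C^*$-algebras $qA\otimes\K$ and $S^2A\otimes\K$ are asymptotically equivalent}, J. Operator Theory 63 (2010), 85--100.

\bibitem{Sh2} T. Shulman, \emph{Homotopy lifting, asymptotic homomorphisms, and traces}, arXiv:2508.00125.

\bibitem{Sk} G. Skandalis, \emph{Une notion de nucl\'earit\'e en $K$-th\'eorie (d'apr\`es J. Cuntz)}, $K$-Theory 1 (1988), 549--573.

\bibitem{Th} K. Thomsen, \emph{Discrete asymptotic homomorphisms in $E$-theory and $KK$-theory}, Math. Scand. 92 (2003), 103--128.

\bibitem{Uu} O. Uuye, \emph{Unsuspended connective $E$-theory}, J. Operator Theory 71 (2014), 285--294.

\bibitem{Vo} D. Voiculescu, \emph{A note on quasi-diagonal $C^*$-algebras and homotopy}, Duke Math. J. 62 (1991), 267--271.

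\end{thebibliography}

\end{document}
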